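\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}
\def\Tr{{\rm Tr}}
\def\im{{\rm Im}\,}
\newcommand{\head}[1]{\bigskip\noindent\underline{\it #1}\medskip\par}
\newcommand{\cs}[1]{\medskip\noindent\underline{\it #1}:\\}

\begin{document}

\begin{center}
{\Large\bfseries A Note on the Instability of Constant Nonabelian\\[6pt]
Potentials for an Arbitrary Gauge Group}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Abstract}
\medskip
\noindent
We study gluon fluctuations around constant potentials in Minkowski space for any compact gauge group. In every covariant background gauge other than the Feynman gauge, including the Landau--DeWitt gauge, there are exponentially growing modes if and only if $F_{\mu\nu}\neq 0$. For axially symmetric potentials, with any color chemical potential, and for potentials with $A_0=0$, we find an instability whose growth rate has a lower bound independent of the gauge parameter. For $SU(2)$ the Feynman gauge is also settled completely: a constant potential is unstable if and only if the color matrix $F^a_{\mu\nu}F^{b\,\mu\nu}$ is nonzero.

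\bigskip\bigskip

A color chemical potential acts on the gluons of a nonabelian plasma as a constant $A_0$. If the plasma also carries a coherent $A_i$, their commutator is a chromoelectric field. Nair and Yelnikov argued that the decay of this field prevents color charge and coherence from coexisting \cite{NY}. For $SU(2)$, constant potentials are described by the eigenvalues $\lambda_a$ of $Y^{ab}=A^a_\mu A^{b\mu}$ \cite{BW}. In \cite{NY} the one-loop effective Lagrangian was obtained in the background Feynman gauge for $\lambda_3=0$. Its continuation to Minkowski space signals an instability when $\Tr(D^\alpha F^{\mu\nu}D_\alpha F_{\mu\nu})>0$, that is, when $\lambda_1\lambda_2(\lambda_1+\lambda_2)>0$.
In this note we lift the restrictions on the group, on the potential and on the gauge, and ask directly whether some fluctuation grows exponentially in time. No sign condition survives. Outside the Feynman gauge, every constant potential with $F_{\mu\nu}\ne0$ has growing modes, for every compact group. In the Feynman gauge there is a family of exceptions with null field strength. We show that there are no others for $SU(2)$, and none within several large classes of potentials for a general group.

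The closest earlier results concern $SU(2)$. Tudron found an analog of the Nielsen--Olesen mode \cite{NO} for a magnetic field produced by constant potentials \cite{Tudron}. Euclidean constant fields were examined in \cite{Leutwyler}, and the isotropic magnetic potential is also known to be unstable \cite{iso}. Bazak and Mr\'owczy\'nski computed Feynman gauge spectra for electric and for magnetic fields \cite{BM}, and Geetha and Tranberg added certain crossed fields \cite{GT}. Pereira and Vachaspati analyzed the electric case with all constraints imposed \cite{PV}. The constant potentials in \cite{BM,GT,PV} all have $\lambda_3=0$. These papers already find growing modes in the region $\lambda_1<0<\lambda_1+\lambda_2$, where the criterion of \cite{NY} gives no instability. They rely on explicit cubic dispersion relations, which are not available for a general group. We shall use sum rules, causality and a topological argument instead.

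A constant potential must in general be supported by an external current, as in the papers just mentioned. The fluctuation spectrum can then depend on the gauge parameter. We therefore keep this parameter arbitrary and say in each case which conclusions are independent of it.

\head{Calculating the dispersion relation}

Let the gauge group $G$ be compact, of dimension $N$, and let the metric be $(-+++)$. The matrices $X_\mu=i\,{\rm ad}A_\mu$ are $N\times N$ and hermitian. For plane waves $e^{ip\cdot x}$ with $p^\mu=(\omega,{\bf k})$, define
\begin{equation}
\Pi_\mu=p_\mu-X_\mu,\qquad \Delta=\Pi\cdot\Pi,\qquad
\Phi_{\mu\nu}=[X_\mu,X_\nu],\qquad J_\mu=[X^\nu,[X_\nu,X_\mu]].
\label{defs}
\end{equation}
Here $\Pi_\mu=-iD_\mu$ and $\Phi_{\mu\nu}=-{\rm ad}F_{\mu\nu}$, while the hermitian matrices $J_\mu$ represent the external current. Since $F_{\mu\nu}=[A_\mu,A_\nu]$ has no central part, it vanishes exactly when $\Phi_{\mu\nu}$ does. At fixed current, the linearized Yang--Mills equation for a fluctuation $a_\mu$ is
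\begin{equation}
(Ma)_\mu-\Pi_\mu\,\Pi\cdot a=0,\qquad (Ma)_\mu=\Delta a_\mu+2\Phi_{\mu\nu}a^\nu .
\label{YM}
\end{equation}
The background gauge with parameter $\xi\ge0$ replaces this by
\begin{equation}
(Ma)_\mu+(1-\xi)\Pi_\mu b=0,\qquad \xi b-\Pi\cdot a=0,
\label{gf}
\end{equation}
where $b$ is the auxiliary field. For $\xi=1$ we get the operator $M$ of \cite{NY,BM,GT}. The value $\xi=0$ is the Landau--DeWitt gauge, which gives the one-loop Vilkovisky--DeWitt effective action \cite{Rebhan}. A mode with $Ma=0$ and $\Pi\cdot a=0$ solves (\ref{YM}), and it solves (\ref{gf}) for all $\xi$.

The determinant of the system (\ref{gf}) is the polynomial
$P_\xi(p)=\det M\,\det[\xi+(1-\xi)\Pi\cdot M^{-1}\Pi]$.
It is real for real $p$, because $M_{\mu\nu}$ is then a hermitian $4N\times4N$ matrix. Expanding the commutators gives
$(M\Pi)_\mu=\Pi_\mu\Delta-J_\mu$, so that $M^{-1}\Pi=\Pi\Delta^{-1}+M^{-1}J\Delta^{-1}$. Hence
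\begin{equation}
P_\xi(p)=\det M~\det\left[1+(1-\xi)\,\Pi\cdot M^{-1}J\,\Delta^{-1}\right].
\label{P}
\end{equation}
The second factor tends to $1$ when $p\to\infty$ along a direction with $p^2\neq0$. The terms of highest degree in $P_\xi$ are therefore $(p^2)^{4N}$ for every $\xi$.

We call the potential {\it unstable} if $P_\xi$ has a zero with ${\bf k}$ real and $\im\omega>0$, and {\it stable} otherwise. The supremum of $\im\omega$ over the zeros with real ${\bf k}$ is the growth rate $\gamma$. If $F_{\mu\nu}=0$, the $X_\mu$ have joint eigenvalues $x_\mu$, and $P_\xi$ is a product of factors $(p-x)^2$. Such flat potentials are stable. From now on we take $F_{\mu\nu}\ne0$.

We shall need the following consequence of causality. Let $Q(p)$ be a polynomial whose terms of highest degree are a nonzero multiple of a power of $p^2$, and let $\gamma$ be its growth rate. Then, for complex ${\bf k}$,
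\begin{equation}
Q(\omega,{\bf k})\neq0\qquad{\rm if}\qquad \im\omega>\gamma+|\im{\bf k}|.
\label{causal}
\end{equation}
This belongs to G{\aa}rding's theory of hyperbolic polynomials \cite{Garding} and is familiar in relativistic hydrodynamics \cite{Gav}. Its proof is recalled in the appendix. Taking $\gamma=0$, we see that stability in one Lorentz frame implies stability in all of them. We may thus choose the frame freely.

It is convenient to introduce the null vectors $n=\frac12(1,0,0,1)$, $\bar n=\frac12(1,0,0,-1)$ and to write $p=vn+u\bar n+q$, with $q$ in the $(1,2)$-plane. Thus $u=\omega-k_3$ and $v=\omega+k_3$. Similarly, let
$U=X^0-X^3=-2\,n\cdot X$, $V=X^0+X^3$ and $W=X_1+iX_2$. With $z=q_1+iq_2$, we have
\begin{align}
\Delta&=-\tfrac12\{u-U,\,v-V\}+K,\qquad K=\sum_{i=1,2}(q_i-X_i)^2,\label{lc}\\
K+2i\Phi_{12}&=\tfrac32(W-z)^\dagger(W-z)-\tfrac12(W-z)(W-z)^\dagger .\label{KW}
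\end{align}
For real $q$, equation (\ref{causal}) excludes zeros with $\im u>\gamma$ and $\im v>\gamma$.

Applied at large $v$, this says that fast transverse gluons cannot have a negative squared mass in a stable background. The calculation is given in the appendix. Its result is that stability at $\xi=1$ requires
\begin{equation}
E\,(K\pm2i\Phi_{12})\,E\ \ge\ 0
\label{mass}
\end{equation}
in every frame, for all real $q$ and for every projector $E$ onto an eigenspace of $U$.

\head{The growing modes}

We begin with arbitrary potentials for $\xi\neq1$. The remaining cases supply the Feynman gauge results and the statements which do not depend on $\xi$. The group is arbitrary until Case e.

\cs{Case a}
Let $\xi\ne1$. Cyclicity of the trace gives the sum rule
\begin{equation}
\Tr\,[(n\cdot X)(n\cdot J)]=\sum_{i=1,2}\Tr\left([X_i,n\cdot X]^\dagger\,[X_i,n\cdot X]\right).
\label{nec}
\end{equation}
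The terms with $X^0$ and $X^3$ have cancelled, since $[X^0-X^3,n\cdot X]=0$. If the right hand side vanished for every orientation of the spatial axes, we would have $\Phi_{0j}\pm\Phi_{ij}=0$ for all $i\neq j$, and hence $F_{\mu\nu}=0$. We can therefore orient the axes so that it is positive.

Now evaluate the left hand side in an eigenbasis of $U=-2\,n\cdot X$. For some eigenvalue $u_0$ of $U$, with projector $E$, the hermitian matrix $E(n\cdot J)E$ must be nonzero. Let $j\ne0$ be one of its eigenvalues. Consider the momenta
\begin{equation}
{\bf k}=(0,0,k),\qquad \omega=k+u_0+{\delta\over w},\qquad w^2=2k,
\end{equation}
where $k$ is real, of either sign, and $|k|\to\infty$. Uniformly for $\delta$ in compact sets not containing zero,
\begin{equation}
\Pi_\mu=w^2n_\mu+O(1),\qquad \Delta=-w^2(u_0-U)-w\delta+O(1),\qquad M=\Delta+O(1).
\end{equation}
The diagonal blocks of $\Delta$ are of order $w$ on the range of $E$ and of order $w^2$ on its complement, while the off-diagonal blocks are bounded. The same holds for $M$. Both matrices are thus invertible, and both inverses equal $-E/(w\delta)+O(w^{-2})$, with a unit matrix in the Lorentz indices understood for $M$. The second factor of (\ref{P}) is then analytic in $\delta$ and converges to
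\begin{equation}
\det\left[1+{1-\xi\over\delta^2}\,E(n\cdot J)E\right].
\end{equation}
This has isolated zeros at $\delta^2=(\xi-1)j$. By Hurwitz's theorem, each is a limit of zeros of $P_\xi$. Choosing the sign of $k$ opposite to that of $(\xi-1)j$, we obtain the frequencies
\begin{equation}
\omega=k+u_0\pm i\,\sqrt{\left|{(1-\xi)\,j\over 2k}\right|}+o(|k|^{-1/2}).
\label{uv}
\end{equation}
Every potential with $F_{\mu\nu}\neq0$ is therefore unstable for $\xi\ne1$.

\cs{Case b}
Let $\xi$ be arbitrary, and let the potential be axially symmetric in some frame. By this we mean that rotations about the $3$-axis can be undone by color rotations, so that there is a hermitian $L$ with
\begin{equation}
[L,U]=[L,V]=0,\qquad [L,W]=W.
\end{equation}
All four components of $A_\mu$ may be linearly independent. The choice $L=W=0$ gives an arbitrary chemical potential together with an arbitrary $A_3$. This is the electric configuration of \cite{NY} for a general group.

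We first find a sector of transverse gluons which decouples. If $W=0$, let ${\cal T}$ be the whole color space. If $W\ne0$, let ${\cal T}$ be the highest eigenspace of $L$ which is not annihilated by $W^\dagger$. Since $W$ raises $L$, we have $W^\dagger W{\cal T}=0$, and so $W{\cal T}=0$. In either case $U$, $V$ and $C=\frac12WW^\dagger$ preserve ${\cal T}$. For the rest of Case b they are restricted to ${\cal T}$, whose dimension we call $d$.

Set $q=0$ and $a_\mu=\epsilon_\mu\psi$, with $\epsilon=(0,1,i,0)$ and $\psi\in{\cal T}$. Then $\Pi\cdot a=-W\psi=0$. Further, $\Phi_{\mu\nu}\epsilon^\nu=[X_\mu,W]$ annihilates $\psi$ for $\mu=0,3$, and it equals $i\Phi_{12}\epsilon_\mu$ for $\mu=1,2$. Equations (\ref{lc}) and (\ref{KW}) now give
\begin{equation}
(Ma)_\mu=-\epsilon_\mu\left[\tfrac12\{u-U,\,v-V\}+C\right]\psi .
\label{sector}
\end{equation}
Any null vector of the bracket thus solves the full equation (\ref{YM}), Gauss law included, as well as (\ref{gf}) for all $\xi$.

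The determinant of the bracket is a real polynomial with leading part $(uv)^d$, so (\ref{causal}) applies to it in two dimensions. Let $\gamma\geq0$ be its growth rate. For nonreal $v$, its roots in $u$ are the eigenvalues of
\begin{equation}
R(v)=\tfrac12U+\tfrac12(v-V)^{-1}U(v-V)-(v-V)^{-1}C .
\end{equation}
When $\im v>\gamma$, each eigenvalue has imaginary part at most $\gamma$. Taking the trace in a basis where $V$ is diagonal, with entries $v_l$, we find
\begin{equation}
\im\Tr R(v)=\im v\,\sum_l{C_{ll}\over|v-v_l|^2}\ \le\ d\,\gamma .
\label{trR}
\end{equation}
All terms in the sum are nonnegative. Putting $v=v_l+iy$ gives $C_{ll}\le d\gamma y$ for all $y>\gamma$, so $C_{ll}\le d\gamma^2$. Summing over $l$,
\begin{equation}
\gamma^2\ \ge\ {1\over d^2}\,\Tr_{\cal T}\,C={1\over d^2}\,\bigl|\Tr_{\cal T}\,\Phi_{12}\bigr| .
\label{axial}
\end{equation}
If $W\ne0$, the right hand side is positive by the choice of ${\cal T}$. It does not involve $A_0$ or $A_3$.

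If $W=0$, suppose that $\gamma=0$. For $\im v>0$ the eigenvalues of $R$ have nonpositive imaginary parts, and their sum $\Tr\,U$ is real. They are therefore all real, and so is $\Tr R^2$. But
\begin{equation}
\Tr R^2=\Tr\,U^2+{1\over4}\sum_{l,m}{|U_{lm}|^2(v_l-v_m)^2\over(v-v_l)(v-v_m)}
=\Tr\,U^2+{\Tr\left([U,V]^\dagger[U,V]\right)\over4v^2}+O(v^{-3}).
\end{equation}
For large $|v|$ with $\arg v=\pi/4$, this can be real only if $[U,V]=0$, which would mean $F_{\mu\nu}=0$. Thus $\gamma>0$ here too, and all axially symmetric potentials with $F_{\mu\nu}\neq0$ have growing modes which are independent of $\xi$.

\cs{Case c}
Let $\xi$ be arbitrary, and suppose that $X^0=0$ in some frame. Let ${\cal H}$ be the orthogonal complement of the span of the common eigenvectors of $X_1,X_2,X_3$. It is invariant under the $X_i$, and it is nonzero because they do not all commute. By compactness, the minimal variance
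\begin{equation}
\kappa=\min_{\phi\in{\cal H},\,\|\phi\|=1}\ \sum_{i=1}^3\left[\phi^\dagger X_i^2\phi-(\phi^\dagger X_i\phi)^2\right]
\end{equation}
is positive. On ${\cal H}$ we have $\Delta_s\equiv\Pi_i\Pi_i\ge\kappa$ for all real ${\bf k}$.

The matrix ${\cal D}=\sigma_i\Pi_i$ on ${\mathbb C}^2\otimes{\cal H}$ has a zero mode for some real ${\bf k}$, by a topological argument of the kind used in \cite{VW}. On a large sphere in ${\bf k}$-space, ${\cal D}$ can be deformed through invertible hermitian matrices to $\sigma\cdot{\bf k}$. Its positive eigenspaces there form a bundle with Chern number $\pm\dim{\cal H}\neq0$. If ${\cal D}$ were invertible inside the sphere, this bundle would extend over the ball and be trivial.

Let ${\cal D}\psi=0$ with $\|\psi\|=1$. We turn $\psi$ into vector modes, as is done for instantons \cite{BCL}, and sum the quadratic form over them, in the spirit of \cite{BL}. For each spinor index $r=1,2$, put $a^{(r)}_0=0$ and $a_i^{(r)}=(\sigma_i\psi)_r$. Then $\Pi\cdot a^{(r)}=0$ and $\sum_r\|a^{(r)}\|^2=3$. Using ${\cal D}^2=\Delta_s+\frac12\sigma_i\sigma_j\Phi_{ij}$,
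\begin{equation}
\sum_r a_i^{(r)\dagger}(\Delta_s\delta_{ij}+2\Phi_{ij})\,a_j^{(r)}
=\psi^\dagger(3\Delta_s+2\sigma_i\sigma_j\Phi_{ij})\psi
=\psi^\dagger(4{\cal D}^2-\Delta_s)\psi\le-\kappa .
\label{avg}
\end{equation}
One of the two vectors thus has a normalized expectation value at most $-\kappa/3$.

Keep this ${\bf k}$ and set $\omega=i\tau$, $a^0=ia_4$, with $\tau>0$. Then $\Pi\cdot a=\tau a_4+\Pi_ia_i$, and $M=\tau^2+\Delta_s+2\Phi$ is hermitian in the Euclidean inner product. For $\xi>0$, the system (\ref{gf}) has a nonzero solution exactly when the form
\begin{equation}
a^\dagger Ma+(\xi^{-1}-1)\,\|\Pi\cdot a\|^2
\end{equation}
is degenerate. For $\xi=0$ the same is true of $a^\dagger Ma$ restricted to $a_4=-\Pi_ia_i/\tau$, with $b$ as the Lagrange multiplier. Each form is continuous in $\tau$ and positive definite for large $\tau$. By (\ref{avg}), it is not positive definite at $\tau^2=\kappa/3$. It must degenerate at this or a larger value of $\tau$, and so
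\begin{equation}
\gamma^2\ \ge\ \kappa/3\qquad{\rm for~all~}\xi\geq 0 .
\label{mag}
\end{equation}

\cs{Case d}
Let $\xi=1$, and suppose that $X_\mu$ vanishes along a null direction, which we take to be $n$. Then $U=0$ and $E=1$. If the potential is stable, (\ref{KW}) and (\ref{mass}) show that $(W-z)\phi=0$ implies $(W-z)^\dagger\phi=0$. The orthogonal complement of any eigenvector of $W$ is then invariant under $W$. By induction $W$ is normal, which means that $\Phi_{12}=0$. We are left with
\begin{equation}
n\cdot X=0,\qquad [X_1,X_2]=0 .
\label{null}
\end{equation}
We shall call a potential {\it null} if it satisfies (\ref{null}) in some frame. Its field strength has the plane wave form $n_\mu f_\nu-n_\nu f_\mu$, with $n\cdot f=0$.

Null potentials are indeed stable for $\xi=1$. In the basis $n,e_1,e_2,\bar n$, the matrix $\Phi^\mu{}_\nu$ is strictly triangular, so $\det M=(\det\Delta)^4$. For real ${\bf k}$ and $\im\omega>0$, both $u$ and $v$ lie in the upper half-plane. Since $K\ge0$, the matrix $-\Delta/u=v-V-K/u$ has a positive definite imaginary part and is invertible.

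\cs{Case e}
Finally, let $G=SU(2)$ and $\xi=1$, with no condition on the potential. We have $X_\mu=A^a_\mu T_a$, where $T_a$ are the spin-1 matrices. The three four-vectors $A^a$ span a subspace ${\cal S}$, which has dimension 2 or 3 since $F_{\mu\nu}\neq0$. If ${\cal S}$ is spacelike, Case c applies. If the metric on ${\cal S}$ is degenerate, Case d applies. If ${\cal S}$ is a timelike plane, Case b applies with $W=0$.

There remains a three-dimensional ${\cal S}$ of signature $(-++)$. Here $\lambda_1=-\mu^2$, $\lambda_2=\alpha^2$, $\lambda_3=\beta^2$, with $\mu>0$ and $\alpha\ge\beta>0$. Once $Y$ is diagonal the $A^a$ are mutually orthogonal, so there is a frame in which $X^\nu=(\mu T_1,\alpha T_2,\beta T_3,0)$. A boost along the $1$-axis gives
\begin{equation}
X^0=\mu\cosh\eta\;T_1+\alpha\sinh\eta\;T_2,\qquad X^1=\mu\sinh\eta\;T_1+\alpha\cosh\eta\;T_2 .
\end{equation}
These two color vectors span the fixed area $\mu\alpha$, while the length of the first increases from $\mu$ to infinity. Choose $\eta$ so that this length is $\mu'=\mu\alpha/\beta$. After a color rotation about the third axis,
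\begin{equation}
X^\nu=(\mu'T_1,\ cT_1+\beta T_2,\ \beta T_3,\ 0)
\label{frame}
\end{equation}
for some real $c$. Now $U=\mu'T_1$. Let $E$ project onto the state with $T_1=1$, and take $q=(c,0)$. In this state $\langle K\rangle=\beta^2\langle T_2^2+T_3^2\rangle=\beta^2$ and $\langle\Phi_{12}\rangle=i\beta^2$. Therefore
\begin{equation}
\langle K+2i\Phi_{12}\rangle=-\beta^2=-\min(\lambda_2,\lambda_3).
\label{tach}
\end{equation}
This violates (\ref{mass}), so the potential is unstable for every value of the chemical potential. We show in the appendix that the same negative squared mass occurs for all $\xi$.

\medskip
We can now collect the results. For any compact group and any constant potential,
\begin{equation}
\xi\neq1:\qquad F_{\mu\nu}\ \left\{\begin{array}{ll}\neq0&\quad{\rm unstable}\\[2pt] =0&\quad{\rm stable.}\end{array}\right.
\label{res1}
\end{equation}
For $\xi=1$, flat and null potentials are stable for any group. They are the only stable ones among potentials which are axially symmetric or vanish along a timelike or null direction, and among all potentials if $G=SU(2)$.

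For $SU(2)$ this has a simple invariant form. The rank of $Y$ is the rank of the metric on ${\cal S}$. It is less than 2 exactly when $\dim{\cal S}\le1$ or ${\cal S}$ is a degenerate plane, and these are the flat and the null potentials. Since $F^a_{\mu\nu}F^{b\,\mu\nu}$ is twice the cofactor matrix of $Y$, we obtain
\begin{equation}
\xi=1,\ G=SU(2):\qquad F^a_{\mu\nu}F^{b\,\mu\nu}\ \left\{\begin{array}{ll}\neq0\ \ {\rm for~some~}a,b&\quad{\rm unstable}\\[2pt] =0\ \ {\rm for~all~}a,b&\quad{\rm stable.}\end{array}\right.
\label{res2}
\end{equation}
In other words, there is an instability if and only if at least two of the $\lambda_a$ are nonzero.

\head{Comments}

The results differ in their physical standing. The rate in (\ref{uv}) depends on $\xi$ and on the external current, and it should not be read as a physical decay rate. Equation (\ref{res1}) says that, for $\xi\neq 1$, no constant potential with $F_{\mu\nu}\neq0$ admits a perturbative expansion with only real gluon frequencies. The modes of Case b, the bounds (\ref{axial}) and (\ref{mag}), and the mass (\ref{tach}) do not depend on $\xi$. In particular, Case b gives a version of the no-go statement of \cite{NY} for every compact group. A chemical potential and a coherent, linearly polarized $A_i$ which do not commute always lead to a growing solution of the linearized Yang--Mills equation, whatever their relative size.

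We have not classified the stable potentials in the Feynman gauge for a general group, outside the classes of Cases b, c and d. There we have only the necessary condition (\ref{mass}). Our notion of stability allows polynomial growth in time. As in the calculation of \cite{NY}, thermal self-energies and the response of the sources are not included.

\section*{\small APPENDIX}

\noindent\underline{\it The causality property}\medskip

The following standard argument proves (\ref{causal}) in any spacetime dimension. Let the leading part of $Q$ be $(p^2)^m$, and let $e$ be the unit vector in the time direction. For a point $p$ as in (\ref{causal}), we can write $\im p=(\gamma+\tau_0)e+\theta$, with $\tau_0>0$ and $\theta$ future timelike. For $\tau\ge\tau_0$, consider
\begin{equation}
f_\tau(\zeta)=Q\bigl({\rm Re}\,p+i(\gamma+\tau)e+\zeta\theta\bigr).
\end{equation}
This polynomial has the fixed leading coefficient $(\theta^2)^m\ne0$. By the definition of $\gamma$, it has no real roots. The number of its roots in the upper half-plane is therefore independent of $\tau$. As $\tau\to\infty$, $\tau^{-2m}f_\tau(i\tau x)$ tends to $[-(e+x\theta)^2]^m$, whose roots are real and negative because $e$ and $\theta$ are future timelike. So there are no roots in the upper half-plane, and $Q(p)=f_{\tau_0}(i)\neq0$.

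\head{The mass of fast gluons}

Let $u_0$ be an eigenvalue of $U$, with projector $E$ of rank $d$. Fix a real $q$, put $u=u_0+\delta/v$, and let $|v|\to\infty$ with $\delta$ bounded. From (\ref{lc}),
\begin{equation}
M=-v(u_0-U)-\delta+\tfrac12\{u_0-U,V\}+K+2\Phi+O(1/v).
\end{equation}
The anticommutator vanishes between two factors of $E$. Dividing the rows outside the range of $E$ by $v$, we find
\begin{equation}
v^{-4(N-d)}\det M\ \longrightarrow\ c_0\,\det\left[E(K+2\Phi)E-\delta\right],\qquad c_0\neq0,
\label{lim}
\end{equation}
where the last determinant is of size $4d$. We also have $E\Phi_{\mu\nu}n^\nu E=-\frac12E[X_\mu,U]E=0$. The matrix $E(K+2\Phi)E$ is therefore block triangular with respect to $n$, $\{e_1,e_2\}$, $\bar n$. Its eigenvalues are those of $EKE$, taken twice, and those of $E(K\pm2i\Phi_{12})E$.

Suppose that one of them, $\delta_0$, is negative, and take $v=iy$ with $y\to+\infty$. By Hurwitz's theorem, $\det M$ vanishes at
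\begin{equation}
u=u_0+i\,{|\delta_0|\over y}+o(1/y).
\end{equation}
Both $u$ and $v$ are then in the upper half-plane, which (\ref{causal}) forbids for a stable potential. This proves (\ref{mass}).

For the background (\ref{frame}), with $E$ and $q$ as in Case e, the limit (\ref{lim}) is
$c_0(\delta-\beta^2)^2(\delta+\beta^2)(\delta-3\beta^2)$. To treat $\xi\ne1$, keep $\delta$ away from these roots. Then
\begin{equation}
\Delta^{-1}={E\over\beta^2-\delta}+O(1/v),\qquad M^{-1}=\bigl(\beta^2-\delta+2\langle\Phi\rangle\bigr)^{-1}E+O(1/v).
\end{equation}
Since $\Pi_\mu=vn_\mu+O(1)$ and $n^\mu\langle\Phi_{\mu\nu}\rangle=0$, the element of $\Pi\cdot M^{-1}J\Delta^{-1}$ on the range of $E$ is $vj/(\beta^2-\delta)^2+O(1)$, where
\begin{equation}
j=\langle n\cdot J\rangle=-\sum_{i=1,2}\langle X_i(u_0-U)X_i\rangle=-\mu'\beta^2\neq0 .
\end{equation}
The off-diagonal blocks are $O(1)$ and the remaining block is $O(1/v)$. Equation (\ref{P}) gives
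\begin{equation}
v^{-9}P_\xi\ \longrightarrow\ c_0\,(1-\xi)\,j\,(\delta+\beta^2)(\delta-3\beta^2).
\end{equation}
The convergence is uniform on a small circle around $\delta=-\beta^2$. By Rouch\'e's theorem, the branch with squared mass (\ref{tach}) is present for every $\xi$.

\head{Homogeneous modes: A consistency check}

For $SU(2)$ with $X^0=\mu T_1$, $X^3=\alpha T_2$ and $W=0$, the determinant of (\ref{sector}) at ${\bf k}=0$ gives
\begin{equation}
(\omega^2-\alpha^2)\left[\omega^4-(\alpha^2+2\mu^2)\,\omega^2+\mu^2(\mu^2-\alpha^2)\right]=0,
\end{equation}
in agreement with \cite{BM,PV}. There is a root with $\omega^2<0$ when $\alpha>\mu$, that is, when $\lambda_1+\lambda_2>0$. This mode lies in the two polarizations whose determinant cancels that of the ghosts, which explains why it leaves no trace in the effective Lagrangian of \cite{NY}.

For $X^0=\mu T_3$, $X^3=0$ and $W=\beta(T_1+iT_2)$, the space ${\cal T}$ is spanned by the state with $T_3=1$, and $C=\beta^2$. Equation (\ref{sector}) gives $(\omega-\mu)^2=k_3^2-\beta^2$. This reproduces the mass (\ref{tach}) for $\alpha=\beta$ and shows that the bound (\ref{axial}) is attained in this sector.

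\begin{thebibliography}{99}

\bibitem{NY} V.P. Nair and A. Yelnikov, Phys. Rev. {\bf D82}, 125005 (2010) [arXiv:1005.2582].

\bibitem{BW} L.S. Brown and W.I. Weisberger, Nucl. Phys. {\bf B157}, 285 (1979).

\bibitem{NO} N.K. Nielsen and P. Olesen, Nucl. Phys. {\bf B144}, 376 (1978).

\bibitem{Tudron} T.N. Tudron, Phys. Rev. {\bf D22}, 2566 (1980).

\bibitem{Leutwyler} H. Leutwyler, Nucl. Phys. {\bf B179}, 129 (1981).

\bibitem{iso} See Y. Kim {\it et al.}, arXiv:1607.02083; S. Azyzy, A. Maleknejad and V. Kamali, arXiv:2610.37610; and references therein.

\bibitem{BM} S. Bazak and S. Mr\'owczy\'nski, Phys. Rev. {\bf D105}, 034023 (2022) [arXiv:2111.11396]; Addendum, arXiv:2205.08282.

\bibitem{GT} D.C. Geetha and A. Tranberg, arXiv:2403.02859.

\bibitem{PV} J. Pereira and T. Vachaspati, arXiv:2207.05102.

\bibitem{Rebhan} A. Rebhan, Nucl. Phys. {\bf B288}, 832 (1987).

\bibitem{Garding} L. G{\aa}rding, Acta Math. {\bf 85}, 1 (1951); L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators II} (Springer, 1983), Sec.~12.4.

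\bibitem{Gav} L. Gavassino, arXiv:2111.05254; L. Gavassino, M.M. Disconzi and J. Noronha, arXiv:2307.05987.

\bibitem{VW} C. Vafa and E. Witten, Commun. Math. Phys. {\bf 95}, 257 (1984); D. Berenstein and E. Dzienkowski, Phys. Rev. {\bf D86}, 086001 (2012).

\bibitem{BCL} L.S. Brown, R.D. Carlitz and C. Lee, Phys. Rev. {\bf D16}, 417 (1977).

\bibitem{BL} J.-P. Bourguignon and H.B. Lawson, Commun. Math. Phys. {\bf 79}, 189 (1981).

\end{thebibliography}
\end{document}
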